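\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\interior}{int}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{The smallest subgroup that determines\\ a $p$-divisible group}
\author{Claude}
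\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ } A finite subgroup $G$ of a $p$-divisible group $D$ over an algebraically closed field of characteristic $p$ determines $D$ if $D$ is the only $p$-divisible group of its dimension $d$ and codimension $c$ into which $G$ embeds. Lau, Nicole, and Vasiu proved that a non-ordinary $D$ with Newton polygon $\nu$ is determined by its truncation of level $\lfloor 2\nu(c)\rfloor$, whose order can reach $p^{2cd}$. We describe all finite subgroups that determine a given $D$ up to isomorphism or up to isogeny. For each $\nu$ with slopes in $(0,1)$ we replace the truncation by an explicit subgroup of it, which for general $D$ lies in every subgroup that determines $D$. As a consequence, a subgroup of order at most $p^{(3cd-c-d+\gcd(c,d))/2}$ always suffices, and this exponent is optimal.

\section{Introduction}

Throughout, $D$ is a non-zero $p$-divisible group over an algebraically closed field $k$ of characteristic $p>0$. It has dimension $d$, codimension $c$, height $h=c+d$, and Newton polygon $\nu:[0,h]\to\RR$. We say that a finite subgroup $G\subset D$ \emph{determines $D$} (resp.\ \emph{determines $D$ up to isogeny}) if every $p$-divisible group over $k$ of dimension $d$ and codimension $c$ which has a subgroup isomorphic to $G$ is isomorphic (resp.\ isogenous) to $D$.

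Traverso's conjectures \cite{Tr} concern the case $G=D[p^m]$. The least $m\ge1$ for which this subgroup determines $D$ is the \emph{isomorphism number} $n_D$, and its analogue for isogenies is the \emph{isogeny cutoff} $b_D$. Lau, Nicole, and Vasiu \cite[Thms.~1.2 and 1.3]{LNV} found the maximum of $b_D$ in each isogeny class and proved for non-ordinary $D$ that
\begin{equation}\label{Eq-LNV}
n_D\le\lfloor 2\nu(c)\rfloor .
\end{equation}
They showed that \eqref{Eq-LNV} is optimal for linear $\nu$ and expected it to be so for every $\nu$. Truncations have since been studied for $F$-crystals \cite{Xi}, in equal characteristic \cite{Ni}, and for unitary $p$-divisible groups \cite{An}.

Here we allow arbitrary finite subgroups. It turns out that $D$ is already determined by a part of the truncation in \eqref{Eq-LNV}, and that the optimal part depends on the whole Newton polygon.

\subsection*{Explicit upper bounds}

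Assume that the slopes of $\nu$ lie in $(0,1)$; the ordinary part of $D$ is dealt with in \eqref{Eq-ord} below. We attach to $\nu$ the convex region
$$
\Gamma=\{(c-x+\nu(x),\,\nu(x))\mid 0\le x\le h\}+\RR_{\ge0}^2 .
$$
Its lower boundary runs from $(c,0)$ to $(0,d)$ and meets the diagonal at $(\nu(c),\nu(c))$. In the Dieudonn\'e ring $\EE=W(k)[F,V]$ we define two ideals by
\begin{align*}
\fn_\nu&=\big(F^iV^j\mid (i+1,j+1)\in\interior(2\Gamma)\big),\\
\fb_\nu&=\big(F^iV^j\mid (i,j)\in\Gamma\text{ is not a vertex of }\Gamma\big).
\end{align*}
Let $D[\fn_\nu]$ and $D[\fb_\nu]$ be the intersections of the kernels of the corresponding isogenies $F^iV^j:D\to D^{(p^{i-j})}$. Let $a_D$ be the $a$-number of $D$.

\begin{Thm}\label{Th-main}
Let $\nu$ be a Newton polygon with slopes in $(0,1)$.

\smallskip
(a) Every $D$ with Newton polygon $\nu$ is determined by $D[\fn_\nu]$.

\smallskip
(b) There exists a $D$ with Newton polygon $\nu$ and $a_D=1$ such that every finite subgroup which determines $D$ contains $D[\fn_\nu]$.
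\end{Thm}

\noindent
The proof is in Section \ref{Se-isom-val}, where (b) is obtained for a general member of an irreducible family. As $p^m\in\fn_\nu$ if and only if $m\ge\lfloor2\nu(c)\rfloor$, part (a) refines \eqref{Eq-LNV}. For example, a supersingular $D$ is determined by the kernel of $(F,V)^{2d-1}$, which has order $p^{(3d^2-d)/2}$ when $a_D=1$. The truncation $D[p^d]$ used in \cite{NV1} and in \eqref{Eq-LNV} has order $p^{2d^2}$.

\begin{Cor}\label{Co-monomial}
Let $\nu$ have slopes in $(0,1)$. The kernel of $F^iV^j$ determines every $D$ with Newton polygon $\nu$ if and only if $(i+1,j+1)\in\interior(2\Gamma)$.
\end{Cor}

\noindent
The case $i=j$, together with \eqref{Eq-ord}, shows that \eqref{Eq-LNV} is optimal for every non-ordinary $\nu$. The result for isogenies is proved in Section \ref{Se-isog-val}:

\begin{Thm}\label{Th-main-isog}
If the slopes of $D$ lie in $(0,1)$, then $D[\fb_\nu]$ contains $D[p]$ and determines $D$ up to isogeny. If $a_D=1$, it is the smallest subgroup with these two properties.
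\end{Thm}

In terms of $c$ and $d$ alone we obtain the following (see Subsection \ref{Se-orders}).

\begin{Cor}\label{Co-orders}
Let $cd>0$ and $\delta=\gcd(c,d)$. Every $p$-divisible group over $k$ of dimension $d$ and codimension $c$ is determined

\smallskip
(a) up to isomorphism by a subgroup of order at most $p^{(3cd-c-d+\delta)/2}$;

\smallskip
(b) up to isogeny by a subgroup of order at most $p^{(cd+c+d-\delta)/2}$.

\smallskip\noindent
Both exponents are optimal for all $c$, $d$, and $p$.
\end{Cor}

\noindent
The optimal truncations, found in \cite{LNV} and \cite{NV2}, give the exponents $h\lfloor 2cd/h\rfloor$ and $h\lceil cd/h\rceil$. For large $c$ and $d$ these are about $2cd$ and $cd$.

\subsection*{The two cores}

The preceding results rest on a description, for each individual $D$, of all finite subgroups which determine it (Theorems \ref{Th-crit-isog} and \ref{Th-crit-isom}). No hypothesis on slopes is needed. The description has the following consequence.

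\begin{Thm}\label{Th-cores}
Among the finite subgroups which contain $D[p]$ and determine $D$ up to isomorphism (resp.\ up to isogeny) there is a smallest one, $C_D$ (resp.\ $B_D$).
\end{Thm}

\noindent
We call $C_D$ the \emph{isomorphism core} and $B_D$ the \emph{isogeny core}. Their exponents are $p^{n_D}$ and $p^{b_D}$. The condition on $D[p]$ cannot be dropped: $\mu_{p^\infty}\times\mathbb Q_p/\ZZ_p$ is determined by $\mu_p$ and by $\ZZ/p\ZZ$, but not by $0$. Write $D=D^{\rm ord}\times D^\circ$, where $D^{\rm ord}$ is ordinary and $D^\circ$ has slopes in $(0,1)$. All subgroups split accordingly, and $D^{\rm ord}$ can be read off from $D[p]$. Hence
\begin{equation}\label{Eq-ord}
B_D=D^{\rm ord}[p]\times B_{D^\circ},\qquad C_D=D^{\rm ord}[p]\times C_{D^\circ}.
\end{equation}

\subsection*{Families}

We denote the order of a finite subgroup $G$ by $p^{\ell(G)}$.

\begin{Thm}\label{Th-semicont}
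Let $\mathscr D$ be a $p$-divisible group with constant Newton polygon over an $\FF_p$-scheme $S$. For all integers $i,m\ge0$ the sets
$$
\{s\in S\mid \ell(p^iB_{\mathscr D_{\bar s}})\le m\}\qquad\text{and}\qquad
\{s\in S\mid \ell(p^iC_{\mathscr D_{\bar s}})\le m\}
$$
are closed in $S$.
\end{Thm}

\noindent
The case $m=0$ is the semicontinuity of $b_D$ and $n_D$ proved in \cite[Thm.~1.1 (a) and (b)]{LNV}. The general case is proved in Section \ref{Se-semicont}.

\subsection*{Relation with minimal heights}

Let $q_D$ be the least $q\ge 0$ such that $D$ has an isogeny, with kernel killed by $p^q$, to a minimal $p$-divisible group in the sense of Oort. It is known that $b_D\le q_D+1$ and $n_D\le 2q_D+1$; see \cite{NV2} and \cite{Va}. In Subsection \ref{Se-concl} we show that the three invariants control one another:

\begin{Thm}\label{Th-q}
We have $q_D\le b_D\le q_D+1\le n_D\le b_D+q_D$.
\end{Thm}

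\medskip
{\it Terminology.} A subgroup is a closed subgroup scheme. Dieudonn\'e modules are contravariant. Results of \cite{LNV} are quoted with the numbering of the arXiv version.

\section{Preliminaries}

Let $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$ and valuation $v$. Let $\DD=K[F,F^{-1}]$ be the twisted Laurent polynomial ring; it contains $\EE$, with $V=pF^{-1}$. Let $M$ be the Dieudonn\'e module of $D$ and put
$$
N=M[1/p],\qquad M^\vee=\Hom_W(M,W),\qquad H=\End_W(M).
$$
For $m\in N$ and $f\in M^\vee$ let $m\otimes f$ be the map $y\mapsto f(y)m$. Let $N=\bigoplus N_\lambda$ be the slope decomposition, with projections $\pi_\lambda:y\mapsto y_\lambda$. A real number $\rho$ is \emph{regular} if it is not a slope of $N$. The symbols $N_{<\rho}$, $\pi_{<\rho}$, and $\pi_{>\rho}$ have the evident meaning. We regard $W$-modules of finite length as connected perfect algebraic groups over $k$; the dimension is the length.

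\subsection{Groups that contain a given subgroup}

Finite subgroups $G\subset D$ correspond to $\EE$-stable lattices $L\subseteq M$, the Dieudonn\'e module of $G$ being $M/L$. We put
$$
\fr=\Hom_W(M,L),\qquad U_L=\GL(M)\cap(1+\fr).
$$
Note that $\fr$ is a right ideal of $H$. For $g\in\GL(M)$ let $M_g=(M,gF,Vg^{-1})$.

\begin{Lemma}\label{Le-param}
Up to isomorphism, the $M_g$ with $g\in U_L$ are precisely the Dieudonn\'e modules of the $p$-divisible groups of dimension $d$ and codimension $c$ which contain $G$.
\end{Lemma}

\begin{proof}
For $g\in U_L$ the projection $r:M\to Q=M/L$ is $\EE$-linear on $M_g$. Conversely, let $r':M'\to Q$ be an $\EE$-linear surjection, where $M'$ has the same $c$ and $d$. The $c$-dimensional spaces $M/VM$ and $M'/VM'$ have bases with the same images in $Q/VQ$. We lift them to $x_i\in M$ and $x_i'\in M'$, and we modify $x_i'$ by an element of $VM'$ so that $r(x_i)=r'(x_i')$. In the same way we find $y_j\in M$ and $y_j'\in M'$ which lift bases of $M/FM$ and $M'/FM'$ and satisfy $r(y_j)=r'(y_j')$.

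Both $(x_i,Vy_j)$ and $(Fx_i,y_j)$ are $W$-bases of $M$. Let $g_1$ and $g_2$ be the linear isomorphisms $M\to M'$ which send these two bases, respectively, to their analogues in $M'$. Then $Fg_1=g_2F$ and $r'g_1=r=r'g_2$. So $g=g_1^{-1}g_2$ lies in $U_L$, and $g_1$ is an isomorphism $M_g\to M'$.
\end{proof}

\subsection{A valuation}

For $y\in N$ let $v_M(y)=\sup\{n\in\ZZ\mid y\in p^nM\}$ and
$$
u(y)=\inf\{v_M(F^ty_\lambda)-t\lambda\mid t\in\ZZ,\ \lambda\text{ a slope}\}.
$$
We have $u\le v_M$, and the difference is bounded by the Dieudonn\'e--Manin classification. Thus $u$ is a discrete valuation on $N$. It satisfies $u(y)=\min_\lambda u(y_\lambda)$, and $u(Fy)=u(y)+\lambda$ for $y\in N_\lambda$.

\subsection{Resolvent series}

For regular $\rho$ and $t\in\ZZ$ we define
$$
T_t^\rho=F^t\pi_{>\rho}\quad(t\ge1),\qquad T_t^\rho=-F^t\pi_{<\rho}\quad(t\le0).
$$
These operators are locally constant in $\rho$. If $\lambda$ is a slope, the superscripts $\lambda-$ and $\lambda+$ stand for values of $\rho$ just below and just above $\lambda$. For all $t$ we have
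\begin{equation}\label{Eq-jump}
T_t^{\lambda-}-T_t^{\lambda+}=F^t\pi_\lambda .
\end{equation}

The formal series $S=\sum_{t\in\ZZ}F^{-t}a_t$ with $a_t\in K$ form a left $\DD$-module which contains $\DD$. Put $\omega_\rho(S)=\inf_t(v(a_t)-t\rho)$, so that $\omega_\rho(F^iV^j)=i\rho+j(1-\rho)$. If $v(a_t)-t\rho\to\infty$ for $|t|\to\infty$, then
\begin{equation}\label{Eq-Gauss}
\omega_\rho(PS)=\omega_\rho(P)+\omega_\rho(S)\qquad\text{for }P\in\DD .
\end{equation}
As in Gauss's lemma, this is seen by picking in each factor the term of highest degree among those with least $\omega_\rho$. For $m\in N$, $f\in M^\vee$, and regular $\rho$, the series
$$
S^\rho=S^\rho(m,f)=\sum_{t\in\ZZ}F^{-t}f(T_t^\rho m)
$$
satisfies this convergence condition.

\begin{Lemma}\label{Le-resolvent}
If $P\in\DD$ kills $m$, then $PS^\rho$ is independent of $\rho$ and lies in $\DD$.
\end{Lemma}

\begin{proof}
The element $P$ kills each $m_\lambda$, so by \eqref{Eq-jump} we have
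$$
P(S^{\lambda-}-S^{\lambda+})=P\sum_tF^{-t}f(F^tm_\lambda)=\sum_tF^{-t}f(F^tPm_\lambda)=0 .
$$
If $\rho$ is below all slopes, then $S^\rho$ has only terms of degree $<0$. If $\rho$ is above all slopes, it has only terms of degree $\ge0$. Hence $PS^\rho$ is a finite sum.
\end{proof}

\section{Determination up to isogeny}

\begin{Thm}\label{Th-crit-isog}
The subgroup $G$ with Dieudonn\'e module $M/L$ determines $D$ up to isogeny if and only if the following two conditions hold:

\smallskip
(i) We have $u(m)\ge0$ for all $m\in L$.

\smallskip
(ii) For each regular $\rho$, one of $\pi_{<\rho}L$ and $\pi_{>\rho}L$ lies in $pM$.
\end{Thm}

The necessity comes from a semilinear form of the classical determinant formula for a perturbation of rank one.

\begin{proof}
Assume that $G$ determines $D$ up to isogeny. Let $0\ne m\in L$ and $f\in M^\vee$ be such that $1+f(m)$ is a unit. Then $g=1+m\otimes f$ lies in $U_L$, so $F'=gF$ and $F$ have the same slopes on $N$. They preserve $N'=\DD m$ and agree on $N/N'$. Hence they have the same slopes on $N'$.

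Let $P\in K[F]$ be the monic polynomial of degree $\dim N'$ which kills $m$. Induction on $i$ gives
$$
F^im=\Big(F'^{\,i}-\sum_{t=1}^iF'^{\,i-t}f(F^tm)\Big)m .
$$
So $m$ also generates $(N',F')$, and the corresponding monic polynomial $P'$ is the part of degree $\ge0$ of $P(1-S^\rho)$ for $\rho<0$. Taking $\rho>1$ in Lemma \ref{Le-resolvent}, we see that this product has no terms of negative degree. Thus $P'=P(1-S^\rho)$ for every regular $\rho$.

The Newton polygons of $P$ and $P'$ are those of $(N',F)$ and $(N',F')$, see \cite[p.~82]{De}. Hence $\omega_\rho(P)=\omega_\rho(P')$, and \eqref{Eq-Gauss} gives $\omega_\rho(1-S^\rho)=0$. In particular
$$
v(f(T_t^\rho m))\ge t\rho\qquad\text{for all }t\in\ZZ .
$$
For $t\ne0$ the inequality is strict, because $\rho$ can be varied without changing $T_t^\rho$. So the constant term $1+f(\pi_{<\rho}m)$ of $1-S^\rho$ is a unit.

Every element of $M^\vee$ has a unit multiple $f$ as above. Hence $v_M(T_t^\rho m)\ge t\rho$, and (i) follows from \eqref{Eq-jump}. Moreover $\pi_{<\rho}m$ lies in $M$, and each linear form on $M/pM$ with value $-1$ on $\pi_{<\rho}m$ has value $-1$ on $m$. So $\pi_{<\rho}m$ is congruent to $0$ or to $m$ modulo $pM$. As $L$ is not a union of two proper subgroups, (ii) follows.

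Conversely, assume (i) and (ii). Let $g=1+x\in U_L$ and let $\nu_g$ be the Newton polygon of $M_g$. By (i) we have
\begin{equation}\label{Eq-nonlower}
u(xy)\ge v_M(y)\ge u(y)\qquad\text{for }y\in N.
\end{equation}
Endow $\bigwedge^iN$ with the valuation induced by $u$. There $g$ does not lower $u$, and $F$ raises $u$ by exactly $\mu$ on the part of slope $\mu$. The least slope of $F$ on $\bigwedge^iN$ is $\nu(i)$ and that of $gF$ is $\nu_g(i)$. Hence $\nu_g(i)\ge\nu(i)$. By convexity it remains to prove equality at the breakpoints $i=\dim N_{<\rho}$.

For such $i$ the part of slope $\nu(i)$ is the line $E=\bigwedge^iN_{<\rho}$, and the component $E\to E$ of $g$ is $\det(1+\pi_{<\rho}x)$. This is a unit, because by (ii) the map $1+\pi_{<\rho}x$ is congruent to $1$ or to $g$ modulo $pH$. Call a non-zero $y\in\bigwedge^iN$ \emph{leading} if its component in $E$ has valuation $u(y)$. Then the component of $Fy$ in $E$ has valuation $u(y)+\nu(i)$, and its other components have larger valuation. So $gFy$ is leading, of valuation $u(y)+\nu(i)$. Iterating, we get $\nu_g(i)\le\nu(i)$.
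\end{proof}

For $L\subseteq pM$, condition (ii) says that $\pi_\lambda L\subseteq pM$ for all $\lambda$. This gives:

\begin{Cor}\label{Co-sharp}
The isogeny core $B_D$ exists. Its Dieudonn\'e module is $M/M^\sharp$, where
$$
M^\sharp=\{m\in N\mid u(m)\ge0\text{ and }m_\lambda\in pM\text{ for all }\lambda\}.
$$
In particular, $b_D$ is the least $b$ with $p^bM\subseteq M^\sharp$. \qed
\end{Cor}

\section{Determination up to isomorphism}

\subsection{The level module}

For $x\in H[1/p]$ let $\varphi(x)=FxF^{-1}$ and write $x=x_++x_0+x_-$, where the three parts collect the $\pi_\lambda x\pi_\mu$ with $\lambda>\mu$, $\lambda=\mu$, and $\lambda<\mu$. Vasiu's \emph{level module} \cite{Va} is the lattice
$$
O=\{x\mid \varphi^t(x_+),\ \varphi^t(x_0),\ \varphi^{-t}(x_-)\in H\text{ for all }t\ge0\}\subseteq H .
$$
By \cite[Subsect.~8.1 and Lemma 8.6]{LNV}, its part of slope $0$ is the ring $O_0=\End_\EE(M)\otimes_{\ZZ_p}W$, and $(1-\varphi)O=O$. Put
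$$
X_t(x)=\varphi^{-t}(x_-)\quad(t\ge1),\qquad X_t(x)=-\varphi^{-t}(x_++x_0)\quad(t\le0).
$$

\begin{Lemma}\label{Le-X}
An element $x\in H$ lies in $O$ if and only if $X_t(x)\in H$ for all $t$.
\end{Lemma}

\begin{proof}
Assume that all $X_t(x)$ lie in $H$. As $\varphi^t(x_+)\to0$, we have $\varphi^t(x_0)\in O_0$ for large $t$, and so $x_0\in O_0$. The remaining conditions follow by subtraction. The converse is clear.
\end{proof}

\begin{Lemma}\label{Le-radical}
If $L\subseteq pM$ and $\fr\subseteq O$, then $u(m)>0$ for all $m\in L$.
\end{Lemma}

\begin{proof}
Let $x\in\fr$. Then $x_+$, $x_0$, $x_-$ lie in $H$, and $x_++x_0$ is congruent modulo $pH$ to the nilpotent element $-x_-$. As $x_0$ and $x_++x_0$ have the same characteristic polynomial, $x_0$ is topologically nilpotent. The $x_0$ with $x\in\fr$ form a right ideal of $O_0$, so they lie in its Jacobson radical $J$. We have $\varphi(J)=J$, and $J^e\subseteq pO_0$ for some $e\ge1$.

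Take $x=m\otimes f$ with $m\in L$ and $f\in M^\vee$. Let $t\in\ZZ$, assume that $m_\lambda\ne0$, and put $a=f(F^tm_\lambda)$. Then $x_0F^tm_\lambda=am_\lambda$, while $(x_0F^t)^{ej}\in p^jHF^{tej}$ for $j\ge1$. Therefore
$$
ej\,v(a)+v_M(m_\lambda)\ge j+tej\lambda+u(m_\lambda).
$$
Letting $j\to\infty$ we get $v(a)\ge t\lambda+1/e$. So $u(m)\ge1/e$.
\end{proof}

\subsection{The criterion}

\begin{Thm}\label{Th-crit-isom}
Let $G\subset D$ have Dieudonn\'e module $M/L$.

\smallskip
(a) $G$ determines $D$ if and only if it determines $D$ up to isogeny and $\Hom_W(M,L)\subseteq O$.

\smallskip
(b) If $G\supseteq D[p]$, then $G$ determines $D$ if and only if $\Hom_W(M,L)\subseteq O$.
\end{Thm}

For $G=D[p^m]$, part (b) amounts to the equality of $n_D$ with the level torsion in \cite[Thm.~1.6]{LNV}. Step 1 below is modelled on the dimension counts for orbits in \cite{GV}, and Step 2 on the proof of \cite[Prop.~8.10]{LNV}.

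\begin{proof}
Part (b) follows from (a), Lemma \ref{Le-radical}, and Corollary \ref{Co-sharp}. To prove (a), choose $n\ge n_D$ with $p^nH\subseteq\fr\cap O$. Let $H'$ be the ring $H\cap\varphi^{-1}(H)$, and consider the perfect algebraic group
$$
Y=\{y\in H'/p^nH'\mid y-\varphi(y)\in\fr/p^nH\}.
$$
Let $Y^\times\subseteq Y$ be the non-empty open set where $\det y$ is a unit. Let $\bar U$ be the image of $U_L$ in $H/p^nH$; it is open and dense in $1+\fr/p^nH$. As $\fr$ is a right ideal, we have morphisms
$$
\alpha:Y\to\fr/p^nH,\quad y\mapsto y-\varphi(y),\qquad
\theta:Y^\times\to\bar U,\quad y\mapsto y\varphi(y)^{-1}.
$$
An isomorphism $M\to M_g$ is an element $y\in\GL(M)$ with $g=y\varphi(y)^{-1}$. If this equation holds only modulo $p^n$ for some $y\in H'$, then $M_g\cong M_{g'}$ with $g'=y^{-1}g\varphi(y)\in1+p^nH$, and $M_{g'}\cong M$ since $n\ge n_D$. So for $g\in U_L$ we have $M_g\cong M$ if and only if the class of $g$ lies in the image of $\theta$.

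\smallskip
\emph{Step 1: $\theta$ is dominant if and only if $\alpha$ is surjective.} The kernel $A$ of $\alpha$ is a subring of $H'/p^nH'$. The non-empty fibres of $\theta$ are the cosets $yA^\times$, where $A^\times=A\cap Y^\times$ is open and non-empty in $A$. Thus the images of $\theta$ and $\alpha$ both have dimension $\dim Y-\dim A$. The two targets are irreducible of the same dimension, and $\alpha$ is a homomorphism, so the claim follows.

\smallskip
\emph{Step 2: $\alpha$ is surjective if and only if $\fr\subseteq O$.} The ``if'' part holds as $(1-\varphi)O=O$. Assume that $\alpha$ is surjective. Then it is surjective on the points over an algebraic closure $k'$ of $k((\tau))$. Let $x\in\fr$ and let $[\,\cdot\,]$ denote Teichm\"uller lifts. Using $p^nH\subseteq O=(1-\varphi)O$ over $k'$, we find $y\in H\otimes_WW(k')$ with $y-\varphi(y)=[\tau]x$. Another solution of this equation is $-\sum_{t\in\ZZ}[\tau^{p^{-t}}]X_t(x)$. Here the $X_t(x)$ are bounded, the part with $t\ge1$ converges $p$-adically, and the part with $t\le0$ converges over $W(k[[\tau]])=\varprojlim W(k[\tau]/(\tau^j))$. The fixed vectors of $\varphi$ are defined over $k$, so
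$$
y=a-\sum_{t\in\ZZ}[\tau^{p^{-t}}]X_t(x)\qquad\text{with }a\in H[1/p].
$$
Let $e\ge0$ be minimal such that $p^ea$ and all $p^eX_t(x)$ lie in $H$. If $e>0$, then the reduction of $p^ey$ modulo $p$ is a non-zero power series in a $p$-power root of $\tau$ with coefficients in $H/pH$. This is impossible as $y$ is integral. So $e=0$, and $x\in O$ by Lemma \ref{Le-X}.

\smallskip
\emph{Step 3.} If $G$ determines $D$, then $\theta$ is surjective and so $\fr\subseteq O$. Conversely, assume that $\fr\subseteq O$ and that $G$ determines $D$ up to isogeny. Using Teichm\"uller digits in a basis of $\fr$ adapted to $p^nH$, lift the universal element of $\bar U$ to $U_L$. This gives a Dieudonn\'e module $M_g$ over the perfect affine scheme $\bar U$. By Gabber's theorem \cite[Thm.~6.4]{La} it comes from a $p$-divisible group over $\bar U$, whose Newton polygon is constant by assumption. In such a family the locus where the geometric fibre is isomorphic to $D$ is closed; see \cite[Thm.~2.2]{Oo2} and \cite[Thm.~1.1 (d)]{LNV}. It is dense by Steps 1 and 2. So $M_g\cong M$ for all $g\in U_L$.
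\end{proof}

\subsection{Conclusions}\label{Se-concl}

\begin{proof}[Proof of Theorem \ref{Th-cores}]
For $B_D$ this is Corollary \ref{Co-sharp}. By Theorem \ref{Th-crit-isom} (b), the core $C_D$ exists and has Dieudonn\'e module $M/M^\flat$, where
\[
M^\flat=\{m\in pM\mid F^iV^jm\otimes f\in O\text{ for all }i,j\ge0\text{ and }f\in M^\vee\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-q}]
A lattice in $N$ is a minimal Dieudonn\'e module if and only if it is stable under all $p^sF^t\pi_\lambda$ with $s+t\lambda\ge0$; see \cite[Subsect.~5.4]{LNV}. So the largest minimal submodule of $M$ is $M_-=\{y\mid u(y)>-1\}$, and $q_D$ is the least $q$ with $p^qM\subseteq M_-$. Lemma \ref{Le-radical} and Corollary \ref{Co-sharp} give
$$
M^\flat\subseteq pM_-\subseteq M^\sharp\subseteq M_- ,
$$
which proves the first three inequalities. By \eqref{Eq-nonlower}, an element $x\in p^{b_D}H$ does not lower $u$. Neither do $\varphi^t(x_+)$, $\varphi^t(x_0)$, and $\varphi^{-t}(x_-)$ for $t\ge0$. These maps therefore preserve $M_-$ and lie in $p^{-q_D}H$. So $p^{b_D+q_D}H\subseteq O$, and $n_D\le b_D+q_D$ by Theorem \ref{Th-crit-isom} (b).
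\end{proof}

\section{Semicontinuity}\label{Se-semicont}

Each of $M^\sharp$ and $M^\flat$ is cut out of $M$ by conditions of the form $A(m)\in M$ or $A(m)\in H$, where $A$ is a semilinear map built from $F^{\pm1}$, $p^{\pm1}$, the $\pi_\lambda$, and a basis of $M^\vee$. In particular, the two cores commute with extensions of the algebraically closed base field.

\begin{proof}[Proof of Theorem \ref{Th-semicont}]
We may assume that $cd>0$ and that $S$ is an $\bar\FF_p$-scheme. Let $n$ bound the isomorphism numbers in height $h$. By \cite[Prop.~2.3]{NVW} there is a $p$-divisible group $\mathscr E$ over an $\bar\FF_p$-scheme $Z$ of finite type such that $\mathscr E[p^n]$ defines a smooth surjection from $Z$ to the stack of truncated Barsotti--Tate groups of level $n$, dimension $d$, and codimension $c$. The fibre product of $S$ and $Z$ over this stack is a smooth cover of $S$, and on it $\mathscr D$ and $\mathscr E$ have isomorphic geometric fibres. So we may replace $S$ by a Newton stratum of $Z$. After normalizing and localizing, $S$ is normal, integral, affine, and of finite type.

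By \cite[Thm.~2.1 and Prop.~1.3]{OZ}, over the perfection of $S$ the group $\mathscr D$ is isogenous to a product of isoclinic groups. Let $\mathscr M$ be its Dieudonn\'e module over this perfect scheme; we may assume that it is free. The $\pi_\lambda$ are then defined on $\mathscr M[1/p]$. Witt coordinates identify $\mathscr M/p^n\mathscr M$ with the perfection of $\mathbb A_S^{hn}$, and each of the above conditions, applied to $p^iy$, asks that certain Witt coordinates vanish. We obtain a closed subset of $\mathbb A^{hn}_S$ which contains the zero section and has geometric fibres
$$
\{y\in M/p^nM\mid p^iy\in M^\flat/p^nM\},\qquad M=\mathscr M_{\bar s}.
$$
This fibre is irreducible of dimension $hn-\ell(p^iC_{\mathscr D_{\bar s}})$. The assertion for $C$ follows from the upper semicontinuity of fibre dimensions along the zero section. For $B$ one uses $M^\sharp$ in place of $M^\flat$.
\end{proof}

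\section{Estimates for Dieudonn\'e modules}

From here until Subsection \ref{Se-orders} the slopes of $D$ lie in $(0,1)$, and we write $\fn=\fn_\nu$ and $\fb=\fb_\nu$. For $\rho\in[0,1]$ let
\begin{equation}\label{Eq-beta}
\beta(\rho)=\min_{(i,j)\in\Gamma}\big(i\rho+j(1-\rho)\big)=\sum_\mu\min\{\rho(1-\mu),\,\mu(1-\rho)\},
\end{equation}
where $\mu$ runs through the $h$ slopes with multiplicities. Both expressions equal $\min_x(\nu(x)+(c-x)\rho)$. The function $\beta$ is concave and piecewise linear, and it breaks exactly at the slopes. We have
\begin{align*}
\fn&=\{\Phi\in\EE\mid\omega_\lambda(\Phi)>2\beta(\lambda)-1\text{ for all slopes }\lambda\},\\
\fb&=\{\Phi\in\EE\mid\omega_\rho(\Phi)>\beta(\rho)\text{ for all regular }\rho\in(0,1)\}.
\end{align*}
We also use the ideal
$$
\fc=\{\Phi\in\EE\mid\omega_\lambda(\Phi)>\beta(\lambda)-1\text{ for all slopes }\lambda\}.
$$

We recall the standard facts on cyclic modules from \cite[Lemmas 5.7 and 5.8]{LNV}. If $a_D=1$, then $M=\EE z$ has the $W$-basis $F^cz,\dots,Fz,z,Vz,\dots,V^{d-1}z$. Moreover $M=\EE/\EE\Psi$, where the terms of $\Psi$ have degrees in $[-d,c]$ and
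$$
\Psi\equiv aF^c+a'V^d\pmod{p\EE}\qquad\text{with }a,a'\in W^\times .
$$
Each $\Psi$ of this shape defines a Dieudonn\'e module of dimension $d$ and codimension $c$, whose Newton polygon is given by $\omega_\rho(\Psi)=\beta(\rho)$ for $\rho\in[0,1]$.

The next estimate holds for every $a$-number.

\begin{Prop}\label{Pr-estimate}
For $z\in M$, $t\in\ZZ$, and regular $\rho\in[0,1]$ we have
$$
v_M(T_t^\rho z)\ge t\rho-\beta(\rho).
$$
\end{Prop}

\begin{proof}
Let $z\ne0$ and write $\EE z=\EE/\EE\Psi$ as above. The slopes of $\EE z$ occur among those of $M$, with multiplicities, so $\omega_\rho(\Psi)\le\beta(\rho)$ by \eqref{Eq-beta}. For $f\in M^\vee$ let $S^\rho=S^\rho(z,f)$ and $R=\Psi S^\rho\in\DD$; see Lemma \ref{Le-resolvent}. As $M$ is stable under $F$ and $V$, we have $\omega_0(S^0)\ge0$ and $\omega_1(S^1)\ge0$. So $\omega_\rho(R)\ge0$ for $\rho=0$ and $\rho=1$, and by concavity for all $\rho\in[0,1]$. Now \eqref{Eq-Gauss} gives $\omega_\rho(S^\rho)\ge-\beta(\rho)$.
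\end{proof}

As in \cite[Notation 5.11]{LNV}, let $w$ be the least valuation on $N_\lambda$ which is non-negative on $\pi_\lambda M$ and satisfies $w(Fy)=w(y)+\lambda$. Thus $N_\lambda^{\ge\alpha}=\{y\mid w(y)\ge\alpha\}$ is the sum of the $p^sF^t\pi_\lambda M$ with $s+t\lambda\ge\alpha$. We define $N_\lambda^{>\alpha}$ similarly and put $\gr^\alpha N_\lambda=N_\lambda^{\ge\alpha}/N_\lambda^{>\alpha}$. For a function $\alpha$ of the slope we write $N^{>\alpha}=\bigoplus_\lambda N_\lambda^{>\alpha(\lambda)}$, and likewise $N^{\ge\alpha}$. Proposition \ref{Pr-estimate} and \eqref{Eq-jump} give
\begin{equation}\label{Eq-conductor}
v_M(y)\ge w(y)-\beta(\lambda)\quad\text{for }y\in N_\lambda;\qquad\text{thus}\quad N^{>\beta-1}\subseteq M .
\end{equation}
This recovers \cite[Prop.~5.12]{LNV}.

\begin{Lemma}\label{Le-nM}
We have $\fn M\subseteq N^{>2\beta-1}$, with equality if $a_D=1$.
\end{Lemma}

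\begin{proof}
The inclusion is clear. Let $M=\EE z=\EE/\EE\Psi$. By \cite[Prop.~5.14]{LNV}, the module $N^{>\beta}$ is spanned by the $p^sF^tz$ with $-d<t\le c$ and $s+t\lambda>\beta(\lambda)$ for all slopes $\lambda$. Here $s>\nu(c-t)\ge\max\{0,-t\}$, so $p^{s-1}F^t\in\fc$. Thus $N^{>\beta-1}=\fc z$. By \cite[Lemma 5.5]{LNV}, $\Psi$ maps each $\gr^\alpha N_\lambda$ onto $\gr^{\alpha+\beta(\lambda)}N_\lambda$. By completeness we get $N^{>2\beta-1}=\Psi N^{>\beta-1}=\Psi\fc z\subseteq\fn z$.
\end{proof}

\section{Values of isogeny cores}\label{Se-isog-val}

\begin{proof}[Proof of Theorem \ref{Th-main-isog}]
We must show that $\fb M\subseteq M^\sharp$, with equality if $a_D=1$. Let $p^sF^{r}\in\fb$ and $z\in M$. By Proposition \ref{Pr-estimate} we have $v_M(p^sT^\rho_{t+r}z)>t\rho$ for all $t$ and all regular $\rho\in(0,1)$. So by \eqref{Eq-jump} the element $m=p^sF^rz$ satisfies $v_M(F^tm_\lambda)\ge t\lambda$, with strict inequality for $t=0$. This means that $m\in M^\sharp$.

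Now let $M=\EE z=\EE/\EE\Psi$ and $m\in M^\sharp$. As $m\in pM$, we can write $m=\Phi z$ where $\Phi\in p\EE$ has terms of degrees in $(-d,c]$. For each $a\in W$, the Dieudonn\'e module $\EE/\EE(\Psi-a\Phi)$ maps onto $M/M^\sharp$, so it has Newton polygon $\nu$. Hence no term of $\Phi$ corresponds to a point outside $\Gamma$. No term corresponds to a vertex either, since for suitable $a$ it would cancel the term of $\Psi$ at that vertex. So $\Phi\in\fb$.
\end{proof}

\section{Values of isomorphism cores}\label{Se-isom-val}

For $m,z\in N$ and $f\in M^\vee$, the definitions give
\begin{equation}\label{Eq-X}
X_t(m\otimes f)(z)=\sum_\lambda F^{-t}\big(f(T_t^{\lambda+}z)\,m_\lambda\big).
\end{equation}

\subsection{Upper bounds}

\begin{Prop}\label{Pr-upper}
We have $\Hom_W(M,N^{>2\beta-1})\subseteq O$.
\end{Prop}

\begin{proof}
Let $m\in N^{>2\beta-1}$, $f\in M^\vee$, and $z\in M$. Proposition \ref{Pr-estimate} gives $v(f(T_t^{\lambda+}z))\ge t\lambda-\beta(\lambda)$. So the sum \eqref{Eq-X} lies in $N^{>\beta-1}$, and so does $m$. We conclude by \eqref{Eq-conductor} and Lemma \ref{Le-X}.
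\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-main} (a)]
Let $L=\fn M$. By Lemma \ref{Le-nM} and Proposition \ref{Pr-upper} we have $\Hom_W(M,L)\subseteq O$.

Assume that $c,d\ge2$. We claim that $\beta(\lambda)\ge1$ for all slopes. In the isoclinic case $\beta(\lambda)=cd/h\ge1$. Otherwise the part of least slope $\lambda$ has dimension $d_1\ge1$ and codimension $c_1<c$, so $\beta(\lambda)=c\lambda\ge(c_1+1)d_1/(c_1+d_1)\ge1$. The same holds for the greatest slope by symmetry, and the claim follows by concavity. Hence $L\subseteq N^{>\beta}\subseteq pM$, and Theorem \ref{Th-crit-isom} (b) applies.

If $\min\{c,d\}=1$, then there is one slope $\lambda$, the values of $w$ lie in $\frac1h\ZZ$, and $\beta(\lambda)=1-1/h$. So $L\subseteq N^{\ge\beta}$, and $u\ge0$ on $L$ by \eqref{Eq-conductor}. Condition (ii) of Theorem \ref{Th-crit-isog} is automatic. Thus Theorem \ref{Th-crit-isom} (a) applies.
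\end{proof}

\subsection{General cyclic modules}

Let $\cA=\End_\EE(N^{\ge0})=\prod_\lambda\cA_\lambda$. Fix a slope $\lambda$, let $n\ge2$ be its denominator, and put $q=p^n$ and $e_\lambda=\dim(N_\lambda)/n$. The value set of $w$ on $N_\lambda\setminus\{0\}$ is $\frac1n\ZZ$, and each $\gr^\alpha N_\lambda$ with $\alpha\in\frac1n\ZZ$ has dimension $e_\lambda$. By \cite[Prop.~5.17]{LNV}, $\cA_\lambda$ is a maximal order in the algebra of $e_\lambda\times e_\lambda$ matrices over a central division algebra of index $n$ over $\mathbb Q_p$.

The $K$-linear endomorphisms of $N_\lambda$ which do not lower $w$ form a lattice stable under $\varphi^{\pm1}$, and so do those which raise $w$ strictly. Such lattices are spanned by their fixed vectors. So they are $W\cA_\lambda$ and $W\fp_\lambda$ for an ideal $\fp_\lambda\subset\cA_\lambda$. This ideal is topologically nilpotent with semisimple quotient, so it is the radical, and $\cA_\lambda/\fp_\lambda$ is the ring of $e_\lambda\times e_\lambda$ matrices over $\FF_q$. We also get
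\begin{equation}\label{Eq-p}
W\fp_\lambda\, y=N_\lambda^{>w(y)}\qquad\text{for }0\ne y\in N_\lambda .
\end{equation}

We call $M$ \emph{general} if $a_D=1$ and $\cA^\times$ normalizes $\End_\EE(M)$. To find such modules we parametrize cyclic lattices by their generators, as in \cite{Vi}.

\begin{Lemma}\label{Le-general}
Each Newton polygon with slopes in $(0,1)$ is the Newton polygon of a general $M$.
\end{Lemma}

\begin{proof}
Start with any cyclic module with this polygon; it defines $N$, $w$, and $\cA$. Consider the $z\in N^{\ge0}$ such that, for each $\lambda$, the $p^sF^tz_\lambda$ with $s+t\lambda\ge0$ span $N_\lambda^{\ge0}$. By Nakayama's lemma they form the preimage of a non-empty open subset $Z$ of $N^{\ge0}/p^hN^{\ge0}$. For such $z$, the module $\EE z$ is a lattice in $N$ which defines the same $w$. By \eqref{Eq-conductor} it contains $p^hN^{\ge0}$. So it depends only on the class of $z$ in $Z$, and $p^h\cA\subseteq\End_\EE(\EE z)\subseteq\cA$.

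For each $\gamma$ in the finite ring $\cA/p^h\cA$, the condition $\gamma z\in\EE z$ defines a constructible subset of $Z$. As $Z$ is irreducible, $\End_\EE(\EE z)$ is constant on a dense open subset $Z'$. For $\gamma\in\cA^\times$ we have $\End_\EE(\EE\gamma z)=\gamma\End_\EE(\EE z)\gamma^{-1}$ and $Z'\cap\gamma^{-1}Z'\ne\emptyset$. So $\EE z$ is general for all $z\in Z'$.
\end{proof}

\subsection{Lower bounds}

Let $M=\EE z=\EE/\EE\Psi$. Define $f\in M^\vee$ by $f(F^cz)=1$ and $f(F^tz)=0$ for $-d<t<c$. For each slope $\lambda$ let $s_\lambda$ and $t_\lambda$ be the integers with $\beta(\rho)=s_\lambda+t_\lambda\rho$ for $\rho$ just above $\lambda$, and put $\Pi_\lambda=p^{s_\lambda}F^{t_\lambda}$.

\begin{Lemma}\label{Le-unit}
The elements $p^{s_\lambda}f(T_{t_\lambda}^{\lambda+}z)$ and $f(\Pi_\lambda z_\lambda)$ are units. Moreover $w(z_\lambda)=0$.
\end{Lemma}

\begin{proof}
Let $S^\rho=S^\rho(z,f)$. Then $S^0$ is $F^{-c}$ plus terms of lower degree, and $S^1$ has only terms of degree $\ge d$. So $\Psi S^0=\Psi S^1$ is a unit of $W$. Hence $\omega_\rho(S^\rho)=-\beta(\rho)$ for all regular $\rho\in[0,1]$. For $\rho$ just above $\lambda$ the series $S^\rho$ is constant and $\omega_\rho(S^\rho)=-s_\lambda-t_\lambda\rho$. So its term of degree $-t_\lambda$ has a coefficient of valuation $-s_\lambda$, which is the first assertion.

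For $\rho$ just below $\lambda$ we have $s_\lambda+t_\lambda\rho>\beta(\rho)$. Thus $p^{s_\lambda}f(T_{t_\lambda}^{\lambda-}z)\in pW$, and the second assertion follows from \eqref{Eq-jump}. In particular $\Pi_\lambda z_\lambda\notin pM$, so $w(z_\lambda)=0$ by \eqref{Eq-conductor}.
\end{proof}

\begin{Prop}\label{Pr-lower}
Assume that $M$ is general. If $m\in N$ satisfies $m\otimes f\in O$, then $m\in N^{>2\beta-1}$.
\end{Prop}

\begin{proof}
Suppose not. After multiplying $m$ by a power of $p$, we may assume that $pm\in N^{>2\beta-1}$. By Proposition \ref{Pr-upper} we may discard the components of $m$ that lie in $N^{>2\beta-1}$. Then $\Sigma=\{\lambda\mid m_\lambda\ne0\}$ is non-empty, and
$$
2\beta(\lambda)-2<w(m_\lambda)\le2\beta(\lambda)-1\qquad\text{for }\lambda\in\Sigma .
$$
Fix $\lambda\in\Sigma$ and put $t=t_\lambda$, $y=\Pi_\lambda z_\lambda$, and $y'=p\Pi_\lambda^{-1}m_\lambda$. We have $w(y)=\beta(\lambda)$ and $\beta(\lambda)-1<w(y')\le\beta(\lambda)$. So $\cA_\lambda y$ and $\cA_\lambda y'$ lie in $M$.

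Let $x=m\otimes f$. Let $\gamma\in\cA_\lambda^\times$ act as the identity on the other isoclinic parts. As $M$ is general, $\gamma^{-1}x_0\gamma-x_0$ lies in $O_0$, so it preserves $\Pi_\lambda M$. Evaluating it at $\Pi_\lambda z$ and applying $p\Pi_\lambda^{-1}$, we get
\begin{equation}\label{Eq-key}
\sigma^{-t}(f(\gamma y))\,\gamma^{-1}y'\equiv\sigma^{-t}(f(y))\,y'\pmod{pM}.
\end{equation}

\smallskip
\emph{Step 1: $w(m_\lambda)=2\beta(\lambda)-1$.} Take $\gamma^{-1}=1+a$ with $a\in\fp_\lambda$. Then $\gamma y-y\in N^{>\beta}\subseteq pM$. As $f(y)$ is a unit, \eqref{Eq-key} gives $ay'\in pM$. So $N_\lambda^{>w(y')}\subseteq pM$ by \eqref{Eq-p}. Since $y\notin pM$, we have $w(y')=\beta(\lambda)$, which is the claim.

\smallskip
\emph{Step 2: $e_\lambda=1$.} Assume that $e=e_\lambda\ge2$. As a module over $\cA_\lambda/\fp_\lambda$, the space $\gr^{\beta(\lambda)}N_\lambda$ is $k\otimes_{\FF_q}\FF_q^e$ for some embedding $\FF_q\subset k$. It contains the non-zero classes $\bar y$ and $\bar y'$, and $f$ induces a non-zero linear form $\bar f$ on it. By \eqref{Eq-key}, the function
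$$
\gamma\mapsto\bar f(\gamma\bar y)^{p^{-t}}\,\bar f(\gamma^{-1}\bar y')
$$
is constant on $\GL_e(\FF_q)$.

Consider the pairs of a non-zero vector $\xi\in\FF_q^e$ and a non-zero linear form $\eta$ on $\FF_q^e$ with $\eta(\xi)=0$. Each of the three conditions $\bar f(\xi)=0$, $\eta(\bar y)=0$, and $\eta(\bar y')=0$ confines $\xi$ or $\eta$ to a proper $\FF_q$-subspace, so it holds for a proportion less than $1/q$ of the pairs. As $q\ge4$, there is a pair which satisfies none of them. Taking $\gamma=1+a\,\xi\otimes\eta$, we find that
$$
\big(\bar f(\bar y)+a\,\eta(\bar y)\bar f(\xi)\big)^{p^{-t}}\big(\bar f(\bar y')-a\,\eta(\bar y')\bar f(\xi)\big)
$$
is independent of $a\in\FF_q$. On $\FF_q$ we have $a^{p^{-t}}=a^{p^i}$ with $0\le i<n$. So this function is given by a polynomial of degree exactly $p^i+1$, and $p^i+1<q$ because $n\ge2$. Such a function is not constant. Hence $e_\lambda=1$.

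\smallskip
\emph{Step 3.} Let $\lambda$ be the least element of $\Sigma$ and $t=t_\lambda$. By \eqref{Eq-X} we have
$$
\sum_{\mu\in\Sigma}F^{-t}\big(f(T_t^{\mu+}z)\,m_\mu\big)\in M .
$$
If $\mu>\lambda$, then $t\rho-\beta(\rho)$ is strictly increasing for $\rho\ge\mu$. Proposition \ref{Pr-estimate} then gives $v(f(T_t^{\mu+}z))>t\mu-\beta(\mu)$. By Step 1, the term of index $\mu$ lies in $N^{>\beta-1}\subseteq M$. So the term of index $\lambda$ lies in $M$ too. By Lemma \ref{Le-unit} and Step 1, its valuation $w$ is exactly $\beta(\lambda)-1$. Thus $p$ times this term gives a non-zero element of $\gr^{\beta(\lambda)}N_\lambda$ killed by $\bar f$. This space is a line by Step 2, and $\bar f\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-main} (b)]
Let $M$ be general. If the subgroup with Dieudonn\'e module $M/L$ determines $D$, then $m\otimes f\in O$ for all $m\in L$ by Theorem \ref{Th-crit-isom} (a). Proposition \ref{Pr-lower} and Lemma \ref{Le-nM} give $L\subseteq\fn M$.
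\end{proof}

\begin{proof}[Proof of Corollary \ref{Co-monomial}]
If $F^iV^j\in\fn$, we apply Theorem \ref{Th-main} (a). Conversely, if the kernel of $F^iV^j$ determines a general $D$, then $F^iV^jz\in N^{>2\beta-1}$. As $w(z_\lambda)=0$ for all $\lambda$, this means that $F^iV^j\in\fn$.
\end{proof}

\subsection{Orders}\label{Se-orders}

Let $A(\Gamma)$ be the area of $\RR_{\ge0}^2\setminus\Gamma$. Let $\kappa(\Gamma)$ be the number of points of $\ZZ_{>0}^2$ outside $\interior(\Gamma)$. Let $\iota(\Gamma)$ be the number of points of $\ZZ_{>0}^2$ which lie outside $\Gamma$ or are vertices of $\Gamma$. None of these increases when $\Gamma$ is enlarged. For the region $\Gamma_{c,d}$ of the linear Newton polygon we have
$$
2A=cd,\qquad\kappa=(cd-h+\delta)/2,\qquad\iota=(cd-h-\delta)/2+1 .
$$

\begin{Lemma}\label{Le-length}
If the slopes of $D$ lie in $(0,1)$ and $a_D=1$, then
$$
\ell(D[\fn])=2A(\Gamma)+\kappa(\Gamma),\qquad\ell(D[\fb])=h+\iota(\Gamma).
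$$
\end{Lemma}

\begin{proof}
Counting monomials, we see that $\EE/\fc$, $\EE/\fn$, and $\EE/\fb$ have lengths $\kappa(\Gamma)$, $\kappa(2\Gamma)$, and $h+1+\iota(\Gamma)$. By \eqref{Eq-Gauss}, right multiplication by $\Psi$ gives exact sequences
\begin{gather*}
0\to\EE/\fc\to\EE/\fn\to M/\fn M\to0,\\
0\to\EE/(F,V)\to\EE/\fb\to M/\fb M\to0 .
\end{gather*}
If the lower boundary of $\Gamma$ consists of $r$ primitive segments, Pick's formula gives $\kappa(\Gamma)=A(\Gamma)-(h-r)/2$ and $\kappa(2\Gamma)=4A(\Gamma)-(h-r)$. The lemma follows.
\end{proof}

\begin{Lemma}\label{Le-minus-one}
Every $D$, with arbitrary slopes, is determined up to isogeny by a subgroup $G$ with $\ell(G)\le\ell(B_D)-1$. If the slopes lie in $(0,1)$ and $a_D=1$, then no $G$ with $\ell(G)<\ell(B_D)-1$ determines $D$ up to isogeny.
\end{Lemma}

\begin{proof}
Let $\lambda$ be the least slope. Then $L=M^\sharp+\{y\in N_\lambda\mid u(y)\ge0\}$ satisfies the conditions of Theorem \ref{Th-crit-isog}. The infimum defining $u$ is attained, so each non-zero element of $N_\lambda$ has a transform $y$ under some $p^sF^t$ with $u(y)=v_M(y)=0$. Hence $L\ne M^\sharp$.

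For the second assertion, let $L$ be any lattice satisfying those conditions. Then $L\cap pM\subseteq M^\sharp$. As $F$ and $V$ raise $u$ strictly, they map $L$ into $pM$. So $L/(L\cap pM)$ embeds into the subspace $\Ker F\cap\Ker V$ of $M/pM$, which has dimension $a_D=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co-orders}]
Let $D^\circ$ have dimension $d^\circ$, codimension $c^\circ$, and height $h^\circ$. If $D^\circ\ne0$, its region $\Gamma$ contains $\Gamma_{c,d}$. By \cite[Prop.~2.8]{Oo1}, $D^\circ$ deforms over $k[[t]]$, with constant Newton polygon, to a group of $a$-number $1$. By Theorem \ref{Th-semicont}, upper bounds for the orders of the cores of that group hold for $D^\circ$ as well.

Thus \eqref{Eq-ord}, Theorem \ref{Th-main-isog}, and Lemma \ref{Le-length} give $\ell(B_D)\le h+\iota(\Gamma_{c,d})$, with equality if $D$ is isoclinic and $a_D=1$. Lemma \ref{Le-minus-one} now gives (b) and its optimality.

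If $\min\{c,d\}=1$, then the two exponents agree and isogenous groups are isomorphic, so (a) follows from (b). Let $c,d\ge2$. If $\min\{c^\circ,d^\circ\}\le1$, then $n_D=1$ and $\ell(C_D)=h\le cd$. Otherwise the proof of Theorem \ref{Th-main} (a) shows that the kernel of $\fn$ contains the isomorphism core, and we get
$$
\ell(C_D)\le h-h^\circ+2A(\Gamma)+\kappa(\Gamma)\le h-h^\circ+c^\circ d^\circ+\kappa(\Gamma_{c,d})\le cd+\kappa(\Gamma_{c,d}).
$$
The last number is $(3cd-c-d+\delta)/2$. It is optimal by Theorem \ref{Th-main} (b) and Lemma \ref{Le-length}, applied to the linear Newton polygon.
\end{proof}

\end{document}
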